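\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\lVert #1\rVert}

\begin{document}
\title[Component reduction for the Hall-MHD system]{A short proof of the component reduction theorems for the Hall-magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35; 35B65; 76W05}
\keywords{Hall-magnetohydrodynamics; regularity criteria; hyper-diffusion}

\begin{abstract}
Rahman and Yamazaki obtained regularity criteria involving one or two components for the $2\frac12$-dimensional Hall-magnetohydrodynamics system, and global well-posedness in $2\frac12$ and $3$ dimensions with an extra derivative of diffusion on the horizontal magnetic field only. Their proofs expand the Hall term in coordinates and locate pairs of terms that cancel. We replace this computation with one vector identity, which turns the Hall term in the $H^1$-estimate into a transport term. The required bounds then take a few lines in both dimensions, and all five of their theorems follow. No blow-up criterion is imported. We also correct two points in the formulation of the well-posedness theorems.
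\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics and mathematics}
The Hall-magnetohydrodynamics (Hall-MHD) system, which goes back to Lighthill \cite{L60}, describes a plasma at scales where ions and electrons move differently. It is a standard model of magnetic reconnection. The Hall term carries one more derivative than the other nonlinear terms, and to our knowledge global regularity for large data is open even for flows that depend on two variables. Rahman and Yamazaki \cite{RY22} showed that the Hall term is nevertheless controlled by part of the magnetic field. The aim of this note is to give a short explanation of this fact and a correspondingly short proof of their theorems.

\subsection{Previous works}
All vector fields take values in $\R^3$ and are defined on $\R^d$, $d\in\{2,3\}$. The $2\frac12$-D case is $d=2$, with $\partial_3=0$. We write $f_h\triangleq(f_1,f_2,0)$, $f_v\triangleq(0,0,f_3)$, $\Lambda\triangleq(-\Delta)^{1/2}$, $\n{\cdot}_p\triangleq\n{\cdot}_{L^p}$ and $\int\triangleq\int_{\R^d}dx$. The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on the coefficients and exponents involved. With $j\triangleq\nabla\times b$, $\nu,\eta>0$ and $\epsilon\ge0$, the Hall-MHD system is
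\begin{equation}\label{hall}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi-\nu\Delta u=(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b-\eta\Delta b=(b\cdot\nabla)u-\epsilon\nabla\times(j\times b),\\
&\nabla\cdot u=\nabla\cdot b=0.
\end{aligned}
\end{equation}
Weak solutions were constructed in \cite{ADFL11} and local smooth solutions in \cite{CDL14}. Chae and Lee \cite{CL14} proved that for $d=2$ no singularity forms while $j\in L^2_tBMO_x$.

The results of \cite{RY22} rest on bounds for
\begin{equation}\label{defI}
I(b)\triangleq\int\nabla\times(j\times b)\cdot\Delta b .
\end{equation}
There $I(b)$ is split into twelve integrals when $d=2$, and into twenty-four for each coordinate direction when $d=3$. Some pairs cancel, and the remaining terms are estimated in groups. For $d=2$, cancellations were found independently by Bae and Kang \cite{BK}, who use stream functions, and by Dai and Wu \cite{DW}. The sequel \cite{RY23} finds cancellations at the $H^2$ level and uses them to weaken the diffusion in Theorem \ref{T4} below; we do not treat that extension.

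The criteria on the velocity use the field $b+\nabla\times u$, which appears earlier in the work of Chae and Wolf \cite{CW}. Bae, Kang and Shin \cite[Theorem 1.2 and Corollary 1.2]{BKS} used Sobolev bounds on this field to lower the order of those criteria by two. The first step of our proof of Theorem \ref{T3} is their argument.

\section{Statement of main results}
The numbering of the theorems is that of \cite{RY22}. Throughout, $m\ge3$ is an integer and $u_0,b_0\in H^m(\R^d)$ are divergence-free. A \emph{local solution} of \eqref{hall} on $[0,T)$, $T<\infty$, is a solution with these data in $C([0,T);H^m)\cap L^2_{\mathrm{loc}}([0,T);H^{m+1})$. It is \emph{regular up to $T$} if its $H^m$-norm is bounded on $[0,T)$. In that case it extends beyond $T$ (Section \ref{exist}), so that $\n{u(t)}_{H^m}+\n{b(t)}_{H^m}<\infty$ for all $t\in[0,T]$.

\begin{theorem}\label{T1}
Let $d=2$. A local solution of \eqref{hall} is regular up to $T$ if $\nabla b_3$, or equivalently $(j_1,j_2)$, belongs to $L^r(0,T;L^p)$ with $\frac2p+\frac2r\le1$ and $p\in(2,\infty]$.
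\end{theorem}

\begin{theorem}\label{T2}
Let $d=2$. A local solution of \eqref{hall} is regular up to $T$ if $j_3\in L^r(0,T;L^p)$ with $\frac2p+\frac2r\le1$ and $p\in(2,\infty]$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d=2$, $\nu=\eta=\epsilon=1$, and $K=\{3\}$ or $K=\{1,2\}$. A local solution of \eqref{hall} is regular up to $T$ if, for each $k\in K$, either
\[
\Delta^2u_k\in L^{r_k}(0,T;L^{p_k})\quad\text{with }\tfrac2{p_k}+\tfrac2{r_k}\le1,\ p_k\in(2,\infty),
\]
or $\Delta^2u_k\in L^2(0,T;BMO)$.
\end{theorem}

For the last two theorems, put $s\triangleq\frac{d+2}4$, let $\nu,\eta_h,\eta_v>0$, and consider
\begin{equation}\label{hyper}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla\pi+\nu\Lambda^{2s}u=(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b+\nabla q+\eta_h\Lambda^{2s+1}b_h+\eta_v\Lambda^{2s}b_v=(b\cdot\nabla)u-\epsilon\nabla\times(j\times b),\\
&\nabla\cdot u=\nabla\cdot b=0.
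\end{aligned}
\end{equation}
The magnetic diffusion is $\eta_h\Lambda^3b_h+\eta_v\Lambda^2b_v$ for $d=2$ and $\eta_h\Lambda^{7/2}b_h+\eta_v\Lambda^{5/2}b_v$ for $d=3$. The term $\nabla q$ enforces $\nabla\cdot b=0$. It vanishes for $d=2$, where $b_h$ and $b_v$ are separately divergence-free.

\begin{theorem}\label{T4}
Let $d=2$. Then \eqref{hyper} has a unique solution $(u,b)\in L^\infty(0,\infty;H^m)$ with data $(u_0,b_0)$, and $\Lambda u$, $\Lambda^{3/2}b_h$, $\Lambda b_v\in L^2(0,\infty;H^m)$. In particular, for every $T<\infty$,
\[
u,\,b_v\in L^2(0,T;H^{m+1}),\qquad b_h\in L^2(0,T;H^{m+\frac32}).
\]
\end{theorem}

\begin{theorem}\label{T5}
Let $d=3$. Then \eqref{hyper} has a unique solution $(u,b)\in L^\infty(0,\infty;H^m)$ with data $(u_0,b_0)$, and $\Lambda^{5/4}u$, $\Lambda^{7/4}b_h$, $\Lambda^{5/4}b_v\in L^2(0,\infty;H^m)$. In particular, for every $T<\infty$,
\[
u,\,b_v\in L^2(0,T;H^{m+\frac54}),\qquad b_h\in L^2(0,T;H^{m+\frac74}).
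\]
\end{theorem}

\begin{remark}
Theorems \ref{T4}--\ref{T5} differ from the printed statements in \cite{RY22} in two respects. Both changes are necessary.
\begin{enumerate}
\item The 3-D system is printed without $\nabla q$, while its proof uses $\nabla\cdot b=0$ at positive times. If both hold, the divergence of the magnetic equation gives $(\eta_h\Lambda^{7/2}-\eta_v\Lambda^{5/2})\partial_3b_3=0$, and hence $b_3\equiv0$. So for general data \eqref{hyper} is the system to which the estimates of \cite{RY22} apply. We claim nothing about the system in which $\nabla\cdot b=0$ is abandoned.
\item The last display of each theorem is printed with $T=\infty$. This would give $u\in L^2(0,\infty;L^2)$, which can fail already for $b\equiv0$. For $d=2$, take $u=(0,0,e^{\nu t\Delta}e^{-|x|^2})$, so that $\n u_2^2=c/(1+4\nu t)$. For $d=3$, suppose $u\in L^2(0,\infty;L^2)$. Duhamel's formula bounds the $L^2_t$-norm of $\hat u(t,\xi)-e^{-\nu t|\xi|^{5/2}}\hat u_0(\xi)$ by $C|\xi|^{-1/4}\int_0^\infty\n u_2^2\,dt$. This forces $|\xi|^{-5/4}\hat u_0\in L^2(|\xi|<1)$, which is false for general $u_0\in H^m$.
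\end{enumerate}
\end{remark}

\begin{remark}
The main simplification is the proof of Proposition \ref{P1}. Its inequalities are those of \cite{RY22}, and its tool is the classical Lamb identity. That identity is usually applied to $b$, as it is in \cite{RY22}; we apply it to $\partial_kb$. This removes the search for cancelling pairs and needs no stream function, so it covers $d=2$ and $d=3$ together. The rest is the standard energy method (cf.\ \cite{CDL14}), carried out once for all three systems. We do not use the criterion of \cite{CL14}, Hardy spaces, the div-curl lemma, or the evolution equation of $\Delta u$.
\end{remark}

\section{Proofs of Theorems \ref{T1}--\ref{T5}}

\subsection{The Hall term}
\begin{proposition}\label{P1}
Let $b\in H^3(\R^d)$ be divergence-free. Then
\begin{equation}\label{identity}
I(b)=\sum_{k=1}^d\int j\cdot(\partial_kb\cdot\nabla)\partial_kb .
\end{equation}
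Consequently,
\begin{align}
|I(b)|&\lesssim\int|\nabla b|\,|\nabla b_h|\,|\nabla^2b_h| &&\text{for }d\in\{2,3\},\label{Ih}\\
|I(b)|&\lesssim\int G\,|\nabla b|\,|\nabla^2b| &&\text{for }d=2,\text{ with }G=|\nabla b_3|\text{ or }G=|j_3|.\label{IG}
\end{align}
\end{proposition}

\begin{proof}
Lamb's identity reads $(\nabla\times w)\times w=(w\cdot\nabla)w-\frac12\nabla|w|^2$. Since $\nabla\cdot j=0$, it gives
\begin{equation}\label{lamb}
\int j\cdot\big((\nabla\times w)\times w\big)=\int j\cdot(w\cdot\nabla)w\qquad\text{for every }w\in H^2 .
\end{equation}
From now on $w\triangleq\partial_kb$, and we sum over $k$. Then $\nabla\times w=\partial_kj$, and $(\partial_kj\times b)\cdot\partial_kj=0$, so
\[
I(b)=\int(j\times b)\cdot\Delta j=-\int(j\times w)\cdot\partial_kj=\int j\cdot\big((\nabla\times w)\times w\big).
\]
By \eqref{lamb} this is \eqref{identity}. Since $\nabla\cdot w=0$, we may integrate by parts in the third component:
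\begin{equation}\label{split}
I(b)=\int j_h\cdot(w\cdot\nabla)w_h-\int w_3\,(w\cdot\nabla)j_3 .
\end{equation}

\emph{Proof of \eqref{Ih}.} Every term in \eqref{split} has the form $\int f\,(w\cdot\nabla)g$, where $f$ is a linear combination of entries of $\nabla b$ and $g$ is a linear combination of entries of $\nabla b_h$. We have
\[
\int f\,(w\cdot\nabla)g=\int f\,(w_h\cdot\nabla)g-\int g\,\partial_3(fw_3).
\]
Both integrands are $\lesssim|\nabla b||\nabla b_h||\nabla^2b_h|$. For the second, note that $\partial_3b_3=-\nabla\cdot b_h$ implies $|\partial_3\nabla b|\lesssim|\nabla^2b_h|$.

\emph{Proof of \eqref{IG}.} Let $d=2$. Then $|j_h|=|\nabla b_3|$ and $|w_3|\le|\nabla b_3|$, so the case $G=|\nabla b_3|$ is read off from \eqref{split}. Next, $w\cdot\nabla=w_h\cdot\nabla$ and $\nabla\times w_h=(\partial_kj_3)e_3$, where $e_3=(0,0,1)$. Hence \eqref{identity}, and \eqref{lamb} applied to $w_h$, give
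\[
I(b)=\int j_3\,(w\cdot\nabla)w_3+\int(\partial_kj_3)\,j\cdot(e_3\times w_h).
\]
Moving $\partial_k$ off $j_3$ in the last integral gives the case $G=|j_3|$.
\end{proof}

\subsection{Energy estimates}\label{energy}
Let $U\triangleq(u,b)$, and let $AU$ denote the diffusion terms. Thus $AU=(-\nu\Delta u,-\eta\Delta b)$ for \eqref{hall}, where $d=2$ and $s=1$, and $AU=(\nu\Lambda^{2s}u,\ \eta_h\Lambda^{2s+1}b_h+\eta_v\Lambda^{2s}b_v)$ for \eqref{hyper}. Set $E_0\triangleq\n U_2$, $D_0\triangleq\n{A^{1/2}U}_2$, and for $n\ge1$
\[
E_n^2\triangleq E_0^2+\n{\nabla^nU}_2^2,\qquad D_n^2\triangleq D_0^2+\n{\nabla^nA^{1/2}U}_2^2 .
\]
On each component of $U$, the operator $A^{1/2}$ is a positive multiple of $\Lambda^s$ or $\Lambda^{s+1/2}$. By Plancherel's theorem,
\begin{equation}\label{planch}
\n{\Lambda^\rho U}_2\lesssim D_n\quad\text{for }s+\tfrac12\le\rho\le s+n,\qquad\text{and}\qquad\n{\Lambda^{s+\frac12}U}_2^2\lesssim D_0D_1 .
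\end{equation}
Since $1+\frac d4=s+\frac12$, the Sobolev embedding $\dot H^{d/4}\hookrightarrow L^4$ reads
\begin{equation}\label{sob}
\n{\nabla f}_4\lesssim\n{\Lambda^{s+\frac12}f}_2 .
\end{equation}

The computations below apply to local solutions of \eqref{hall}, for which $\partial_tU\in L^2_{\mathrm{loc}}([0,T);H^{m-1})$. They also apply to the smooth approximate solutions of Section \ref{exist}. For any derivative $\partial$ of order at most $m$, including the identity,
\begin{equation}\label{top}
\begin{gathered}
\int(u\cdot\nabla)\partial U\cdot\partial U=0,\qquad(\partial j\times b)\cdot\partial j=0,\\
\int(b\cdot\nabla)\partial b\cdot\partial u+\int(b\cdot\nabla)\partial u\cdot\partial b=0 .
\end{gathered}
\end{equation}
In particular $\frac d{dt}E_0^2+2D_0^2=0$, so $E_0$ is bounded and $\int_0^TD_0^2\,dt\le\frac12E_0(0)^2$.

Now test the system with $U-\Delta U$. By \eqref{top}, the nonlinear terms other than the Hall term contribute at most $C\int|\nabla U|^3\le C\n{\nabla U}_2\n{\nabla U}_4^2$. Hence \eqref{planch} and \eqref{sob} give
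\begin{equation}\label{H1}
\frac d{dt}E_1^2+2D_1^2\lesssim E_1D_0D_1+|I(b)| .
\end{equation}
Higher regularity follows from the next routine estimate, proved in Section \ref{higher}.

\begin{proposition}\label{P2}
For all three systems, $\frac d{dt}E_m^2+D_m^2\lesssim E_1^{4/d}D_1^2\,E_m^2$.
\end{proposition}

By Gronwall's inequality, for $T\le\infty$, a bound on $\sup_{t<T}E_1^2+\int_0^TD_1^2\,dt$ therefore gives a bound on $\sup_{t<T}E_m^2+\int_0^TD_m^2\,dt$.

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Take $G=|\nabla b_3|$ or $G=|j_3|$, respectively, and interpret $\frac{2p}{p-2}$ as $2$ when $p=\infty$. By \eqref{IG} and the H\"older and Gagliardo--Nirenberg inequalities,
\[
|I(b)|\lesssim\n G_p\n{\nabla b}_{\frac{2p}{p-2}}\n{\nabla^2b}_2\lesssim\n G_p\,E_1^{1-\frac2p}D_1^{1+\frac2p}.
\]
Young's inequality turns \eqref{H1} into
\[
\frac d{dt}E_1^2+D_1^2\lesssim\Big(D_0^2+\n G_p^{\frac{2p}{p-2}}\Big)E_1^2 .
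\]
The bracket is integrable on $(0,T)$ because $r\ge\frac{2p}{p-2}$. Gronwall's inequality and Proposition \ref{P2} finish the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
We show that $j_k\in L^4((0,T)\times\R^2)$ for $k\in K$. Theorem \ref{T1} or \ref{T2} with $p=r=4$ then applies.

\emph{Step 1: $j-\Delta u\in L^4((0,T)\times\R^2)$} (cf.\ \cite{BKS}). Let $X\triangleq L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$. The energy identity gives $u,b\in X$, and Ladyzhenskaya's inequality $\n f_4^2\lesssim\n f_2\n{\nabla f}_2$ gives $X\subset L^4((0,T)\times\R^2)$. Add the curl of the velocity equation to the magnetic equation. The terms $\nabla\times(j\times b)$ cancel, and $z\triangleq b+\nabla\times u$ solves
\[
\partial_tz-\Delta z=\nabla\times(u\times z).
\]
For $n\in\{0,1\}$, testing with $(-\Delta)^nz$ gives
\[
\frac12\frac d{dt}\n{\nabla^nz}_2^2+\n{\nabla^{n+1}z}_2^2\lesssim\big(\n u_4\n{\nabla^nz}_4+n\n{\nabla u}_4\n z_4\big)\n{\nabla^{n+1}z}_2 .
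\]
By the inequalities of Ladyzhenskaya and Young,
\[
\frac d{dt}\n{\nabla^nz}_2^2+\n{\nabla^{n+1}z}_2^2\lesssim\n u_4^4\n{\nabla^nz}_2^2+n\n{\nabla u}_4^2\n z_4^2 .
\]
The case $n=0$ gives $z\in X$. Hence $\nabla\times u=z-b\in X$, and so $\nabla u\in X$. The case $n=1$ now gives $\nabla z\in X$. Since $\nabla\times z=j-\Delta u$, the claim follows.

\emph{Step 2: $\Delta u_k\in L^4((0,T)\times\R^2)$ for $k\in K$.} Put $f\triangleq u_k$. By hypothesis $\Delta^2f\in L^2(0,T;Y)$, where $Y=L^p$ with $p>2$, or $Y=BMO$, in which case we set $p=\infty$. We use the heat kernel bound
\[
\n{\nabla e^{\tau\Delta}g}_\infty\lesssim\tau^{-\frac12-\frac1p}\n g_Y .
\]
For $L^p$ this is H\"older's inequality. For $BMO$ it follows by scaling from the fact that the kernel has mean zero and the standard bound $\int|g-g_B|(1+|x|)^{-3}\lesssim\n g_{BMO}$, where $g_B$ is the mean over the unit disc. As $\frac12+\frac1p<1$, the formula
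\[
\nabla\Delta f=e^{\Delta}\nabla\Delta f-\int_0^1\nabla e^{\tau\Delta}\Delta^2f\,d\tau
\]
gives $\n{\nabla\Delta f}_\infty\lesssim\n f_2+\n{\Delta^2f}_Y$, which belongs to $L^2(0,T)$. Finally,
\[
\n{\Delta f}_4^4=-3\int(\Delta f)^2\,\nabla f\cdot\nabla\Delta f\le3\n{\Delta f}_4^2\n{\nabla f}_2\n{\nabla\Delta f}_\infty .
\]
Thus $\n{\Delta f}_4^4\le9\n{\nabla f}_2^2\n{\nabla\Delta f}_\infty^2$. This is integrable on $(0,T)$, because $\nabla u\in X$ by Step 1. \qed

\subsection{Proof of Theorems \ref{T4} and \ref{T5}}\label{global}
For \eqref{hyper}, inequality \eqref{sob} gives $\n{\nabla b_h}_4\lesssim D_0$ and $\n{\nabla^2b_h}_4\lesssim D_1$. By \eqref{Ih},
\[
|I(b)|\lesssim\n{\nabla b}_2\n{\nabla b_h}_4\n{\nabla^2b_h}_4\lesssim E_1D_0D_1 .
\]
So the Hall term obeys the same bound as the other terms in \eqref{H1}, and
\[
\frac d{dt}E_1^2+D_1^2\lesssim D_0^2E_1^2 .
\]
Since $\int_0^\infty D_0^2\,dt\le\frac12E_0(0)^2$, Gronwall's inequality and Proposition \ref{P2} bound
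\begin{equation}\label{final}
\sup_{t\ge0}E_m^2+\int_0^\infty D_m^2\,dt
\end{equation}
in terms of $E_m(0)$ and the coefficients. This is the asserted regularity. The passage to the limit from approximate solutions, and uniqueness, are given in Section \ref{exist}. \qed

\section{Appendix: Proof of Proposition \ref{P2}}\label{higher}
Let $V\triangleq\nabla^mU$. Apply $m$ derivatives to the system, pair with the same derivatives of $U$, and move the curl in the Hall term onto the test function. The terms of highest order vanish by \eqref{top}. Each remaining integrand is bounded by
\[
C|\nabla^aU|\,|\nabla^{m+1-a}U|\,(|V|+|\nabla V|),\qquad1\le a\le m .
\]
The Gagliardo--Nirenberg inequality \cite{N59}
\[
\n{\nabla^aU}_4\lesssim\n{\nabla U}_4^{\frac{m-a}{m-1}}\n V_4^{\frac{a-1}{m-1}}
\]
gives $\n{\nabla^aU}_4\n{\nabla^{m+1-a}U}_4\lesssim\n{\nabla U}_4\n V_4$. Adding the energy identity, we obtain
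\[
\frac d{dt}E_m^2+2D_m^2\lesssim\n{\nabla U}_4\n V_4\n V_{H^1}.
\]
Put $\theta\triangleq\frac d{4s}=\frac d{d+2}$, so that $\frac1s=2-2\theta$. By \eqref{planch} we have $\n V_{H^s}\lesssim D_m$ and $\n{\Lambda^s\nabla U}_2\lesssim D_1$. The embedding $\dot H^{d/4}\hookrightarrow L^4$ and interpolation then give
\[
\n V_4\lesssim E_m^{1-\theta}D_m^\theta,\qquad\n V_{H^1}\lesssim E_m^{2\theta-1}D_m^{2-2\theta},\qquad\n{\nabla U}_4\lesssim E_1^{1-\theta}D_1^\theta .
\]
The product of the first two bounds is $E_m^\theta D_m^{2-\theta}$. By Young's inequality and $\frac2\theta-2=\frac4d$,
\begin{equation}\label{Hm}
\frac d{dt}E_m^2+D_m^2\lesssim\n{\nabla U}_4^{2/\theta}E_m^2\lesssim E_1^{4/d}D_1^2E_m^2 .
\end{equation}
This proves the proposition. \qed

\section{Appendix: Existence and uniqueness}\label{exist}
We use Friedrichs' method (see, e.g., \cite{BCD11}). Let $B(U)$ collect the quadratic terms of the system. Let $\Pi_N$ be the orthogonal projection in $L^2$ onto pairs of divergence-free fields with Fourier support in $\{|\xi|\le N\}$. The problem
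\[
\partial_tU^N+\Pi_N\big(AU^N+B(U^N)\big)=0,\qquad U^N(0)=\Pi_N(u_0,b_0),
\]
is a locally Lipschitz ordinary differential equation in the range of $\Pi_N$. The estimates of Sections \ref{energy}, \ref{global} and \ref{higher} come from pairing the equation with $(-\Delta)^nU^N$, which lies in that range. They therefore hold for $U^N$ uniformly in $N$. In particular $U^N$ is global, by the energy identity.

For \eqref{hyper}, the quantity \eqref{final} is bounded uniformly in $N$. For \eqref{hall}, the first inequality in \eqref{Hm} and $\n{\nabla U}_4\lesssim E_m$ give the same bound on a time interval whose length depends only on an upper bound for $E_m(0)$. In both cases $\partial_tU^N$ is bounded in $L^\infty_tH^{m-4}$. By the Aubin--Lions lemma, a subsequence converges weakly-$*$ in $L^\infty_tH^m$, and strongly in $H^{m-1}_{\mathrm{loc}}$ locally uniformly in time. Hence $B(U^N)$ converges weakly in $L^2$ on finite time intervals. The limit is a solution, and it inherits the bounds by lower semicontinuity. For \eqref{hall} it is continuous in $H^m$, since $U\in L^2_tH^{m+1}$ and $\partial_tU\in L^2_tH^{m-1}$.

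Let $U,U'\in L^\infty(0,T;H^m)$ be two solutions with the same data, and put $W\triangleq U-U'$. Then $W\in L^\infty_tH^3$ and $\partial_tW\in L^\infty_tH^{-1}$, so we may test the equation for $W$ with $W$. Write $j\times b-j'\times b'=(j-j')\times b+j'\times(b-b')$, and split the other quadratic terms in the same way. The cancellations \eqref{top}, applied to $W$, leave
\[
\frac d{dt}\n W_2^2+2\n{A^{1/2}W}_2^2\lesssim\n{\nabla U'}_\infty\n W_2\n W_{H^1}.
\]
Here $\n{\nabla U'}_\infty\lesssim\n{U'}_{H^m}$, and $\n W_{H^1}\lesssim\n W_2+\n{A^{1/2}W}_2$ because $s\ge1$. The inequalities of Young and Gronwall give $W=0$.

Finally, a local solution of \eqref{hall} that is bounded in $H^m$ on $[0,T)$ can be restarted at a time close to $T$. By uniqueness it extends beyond $T$.

\end{document}
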